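\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of existence, uniqueness and the Markov property\\ for the time inhomogeneous skew Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract:}

\smallskip
\begin{minipage}{0.8\textwidth}
\'Etor\'e and Martinez proved that, for every Borel function $\beta:\R^+\to[-1,1]$, the equation
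\[
X_t=x+W_t+\int_0^t\beta(r)\,dL_r(X)
\]
has a unique strong solution, which is a strong Markov process with an explicit transition density. We give a short, self-contained proof in which $\beta$ is never approximated. Existence comes from optional stopping, uniqueness from an integration by parts, and the strong Markov property and the density from one application of It\^o's formula.
\end{minipage}

\bigskip
\textbf{Keywords:}

\smallskip
Skew Brownian motion; Local time; Pathwise uniqueness.
\end{center}

\section{Introduction}

\subsection{Presentation}

Let $W$ be a standard Brownian motion, let $x\in\R$, and let $\beta:\R^+\to[-1,1]$ be Borel. We study the equation
\begin{equation}\label{ISBM}
X_t=x+W_t+\int_0^t\beta(r)\,dL_r(X),\qquad t\ge0,
\end{equation}
in which $L(X)$ is the symmetric local time of $X$ at zero. For constant $\beta$, Harrison and Shepp \cite{HS} showed that its solution is the skew Brownian motion, which It\^o and McKean \cite{IM} had obtained by giving random signs to the excursions of a reflected Brownian motion. Weinryb \cite{Weinryb} introduced the time dependent equation, written with a one-sided local time, and proved pathwise uniqueness. Existence, the strong Markov property and the transition density are due to \'Etor\'e and Martinez \cite{EM}. Their result is Theorem \ref{main} below.

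The earlier proofs known to us start with a regular $\beta$ and pass to a limit. In \cite{EM}, the Markov property is derived from a last exit decomposition, using an enlargement of filtration and the Brownian meander. Smooth coefficients are treated by a change of variables, and general ones through the Chapman--Kolmogorov equations and Kolmogorov's extension and continuity theorems. A second construction in \cite{EM} starts by flipping excursions for step functions. Bouhadou and Ouknine \cite{BO} treat step functions by progressive balayage, upcrossings and the law of large numbers. They reach Borel coefficients by tightness and Skorokhod's representation, relying on the Markov property and a moment bound from \cite{EM}. Their construction is extended in \cite{EMO}. Both \cite{EM} and \cite{BO} quote uniqueness from \cite{Weinryb}.

We work with a Borel $\beta$ from the start and prove every part of the theorem, uniqueness included. There are three observations.
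\begin{enumerate}
\item It\^o's formula for the \emph{ordinary} heat semigroup leaves a single extra term, an integral against $L(X)$. This term vanishes for even functions, which determines the conditional mean of $L(X)$. Putting that mean back into the formula gives the strong Markov property and the density together.
\item Two solutions $X,Y$ satisfy $|X-Y|=\int\beta\,dL(X\vee Y)-\int\beta\,dL(X\wedge Y)$. The two integrals have the same mean by the first observation.
\item Give the excursion of a reflected Brownian motion that begins at time $g$ a sign of mean $\beta(g)$. Optional stopping then identifies the drift of the signed process exactly.
\end{enumerate}

Several ingredients are borrowed. Weinryb compared two solutions through their maximum, and applied It\^o's formula to exponentials to determine the marginal laws. Writing the density as a perturbation of the heat kernel is in the spirit of Portenko \cite{Portenko}. Random signs are used for general semimartingales in \cite{Barlow,Prokaj,IK}. The rule for the signs, and the plan of concluding by L\'evy's theorem, are in \cite{EM}. Our optional stopping identity is an averaged form of the balayage formula of Az\'ema and Yor \cite{AY}, and the passage from weak to strong solutions is that of Yamada and Watanabe \cite{YW}. The contribution of this note is the direct argument built from these ideas, which needs no last exit decomposition, no compactness and no previously solved case of \eqref{ISBM}.

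\subsection{Organisation of the paper}

\begin{itemize}
\item Section \ref{sec:prelim} fixes the notation and states the results.
\item Section \ref{sec:markov} proves the strong Markov property of any solution.
\item Section \ref{sec:unique} proves pathwise uniqueness.
\item Section \ref{sec:exist} constructs a solution and completes the proof of the theorem.
\item Section \ref{sec:law} reads off the joint law of the process, its local time and its last zero.
\end{itemize}

\section{Notations, preliminaries and main results}\label{sec:prelim}

\subsection{Notations}

We take $\sgn(0)=0$ and write $Z_{[0,s]}$ for the path of a process $Z$ up to time $s$. For $t>0$, put
\[
p(t,x,y)=\frac{e^{-(y-x)^2/2t}}{\sqrt{2\pi t}},\qquad
P_tf(x)=\int_\R p(t,x,y)f(y)\,dy,\qquad
h(t,y)=\frac{|y|}{t}\,p(t,0,y).
\]
A \emph{solution} is a continuous semimartingale satisfying \eqref{ISBM}, in a filtration $(\cF_t)$ that satisfies the usual conditions and for which $W$ is a Brownian motion. It is \emph{strong} if it is adapted to the augmented filtration of $W$. Brownian motions and continuous martingales remain so under the usual augmentation, which we perform without comment.

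\subsection{Preliminaries}

The symmetric local time at zero of a continuous semimartingale $Z$ is defined by Tanaka's formula
\begin{equation}\label{tanaka}
|Z_t|=|Z_0|+\int_0^t\sgn(Z_r)\,dZ_r+L_t(Z).
\end{equation}
It is continuous and nondecreasing, the measure $dL(Z)$ is carried by $\{Z=0\}$, and almost surely
\begin{equation}\label{occ}
L_t(Z)=\lim_{\varepsilon\downarrow0}\frac1{2\varepsilon}\int_0^t\1_{\{|Z_r|<\varepsilon\}}\,d\langle Z\rangle_r,\qquad t\ge0 .
\end{equation}
See \cite[Chap.~VI, \S1]{RY}. The proof of the theorem uses nothing else about local times. We also need a standard fact about filtrations.

\begin{lemma}\label{filtration}
Let $B$ be a Brownian motion and $Z$ a continuous $\R^d$-valued process. Then $B$ is a Brownian motion in the filtration generated by $(B,Z)$ if and only if, for every $s$, the conditional law of $Z_{[0,s]}$ given $B$ depends only on $B_{[0,s]}$.
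\end{lemma}

\begin{proof}
Let $B'=B_{s+\cdot}-B_s$, let $\Phi$ be a bounded function of $(B,Z)_{[0,s]}$, and let $\Psi$ be a bounded function of $B'$. Under the second condition, $\E[\Phi\mid B]$ is a function of $B_{[0,s]}$, so $\E[\Phi\Psi]=\E[\Phi]\,\E[\Psi]$. Conversely, if $B'$ is independent of $(B,Z)_{[0,s]}$, then $\E[\Phi\mid B]=\E[\Phi\mid B_{[0,s]},B']=\E[\Phi\mid B_{[0,s]}]$.
\end{proof}

\subsection{Transition probability density}

The density found in \cite{EM} reads as follows in our notation.

\begin{definition}\label{def}
For $s\ge0$, $t>0$ and $x,y\in\R$,
\begin{align*}
p^\beta(s,s+t;x,y)={}&\int_0^t\bigl(1+\sgn(y)\beta(s+r)\bigr)\,p(r,x,0)\,h(t-r,y)\,dr\\
&+\bigl[p(t,x,y)-p(t,x,-y)\bigr]\1_{\{xy>0\}}.
\end{align*}
\end{definition}

The functions $p(\cdot,x,0)$ and $h(\cdot,y)$, $y\neq0$, have Laplace transforms $e^{-|x|\sqrt{2\lambda}}/\sqrt{2\lambda}$ and $e^{-|y|\sqrt{2\lambda}}$. Their convolution is therefore $p(\cdot,|x|+|y|,0)$, and for $y\ne0$ the definition becomes
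\begin{equation}\label{density}
p^\beta(s,s+t;x,y)=p(t,x,y)+\sgn(y)\int_0^t\beta(s+r)\,p(r,x,0)\,h(t-r,y)\,dr .
\end{equation}
The same computation shows that the integrand is absolutely integrable in $(r,y)$. The last term of \eqref{density} is odd in $y$, and $p^\beta\ge0$ by its definition. Hence $p^\beta$ is a probability density in $y$.

\subsection{Main results}

\begin{theorem}[\'Etor\'e--Martinez]\label{main}
Let $\beta:\R^+\to[-1,1]$ be Borel, $x\in\R$, and $W$ a standard Brownian motion. Equation \eqref{ISBM} has a strong solution $X$, and every solution driven by $W$ is indistinguishable from $X$. The kernels $p^\beta(s,t;x,y)\,dy$ form a transition function, and $X$ is a strong Markov process with this transition function.
\end{theorem}

The joint law computed in \cite{EM} follows from the construction.

\begin{corollary}\label{joint}
Let $x=0$ and $t>0$, and let $g_t$ be the last zero of $X$ in $[0,t]$. Then $(X_t,L_t(X),g_t)$ has density
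\[
\bigl(1+\sgn(y)\beta(s)\bigr)\,h(s,\ell)\,h(t-s,y),\qquad y\in\R,\quad \ell>0,\quad 0<s<t .
\]
\end{corollary}

\section{Law of a solution and Markov property}\label{sec:markov}

Call a process \emph{admissible} if it has the form $Z=Z_0+W+K$, where $Z_0$ is $\cF_0$-measurable, $K$ is continuous, adapted and of finite variation, $K_0=0$, and $|dK|$ is carried by $\{Z=0\}$. Solutions are admissible. For an admissible process, \eqref{tanaka} becomes
\begin{equation}\label{tanaka2}
|Z_t|=|Z_0|+\int_0^t\sgn(Z_r)\,dW_r+L_t(Z).
\end{equation}

\begin{lemma}\label{heat}
Let $Z$ be admissible and $t>0$. For every Lipschitz function $f$,
\begin{equation}\label{ito}
f(Z_t)=P_tf(Z_0)+\int_0^t(P_{t-r}f)'(Z_r)\,dW_r+\int_0^t(P_{t-r}f)'(0)\,dK_r .
\end{equation}
For every bounded $\cF_0\otimes\mathcal B([0,t])$-measurable function $b$,
\begin{equation}\label{mean}
\E\Bigl[\int_0^tb(r)\,dL_r(Z)\Bigm|\cF_0\Bigr]=\int_0^tb(r)\,p(r,Z_0,0)\,dr .
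\end{equation}
\end{lemma}

\begin{proof}
The function $u(r,y)=P_{t-r}f(y)$ is continuous on $[0,t]\times\R$. For $r<t$ it is smooth, satisfies $\partial_ru+\frac12\partial_y^2u=0$, and $|\partial_yu|$ is at most the Lipschitz constant of $f$. Apply It\^o's formula to $u(r,Z_r)$ on $[0,t']$ and let $t'\uparrow t$. Since $dK$ is carried by $\{Z=0\}$, we get \eqref{ito}.

Now take $f(y)=|y|$. Then $P_{t-r}f$ is even, so the last integral in \eqref{ito} vanishes. Compare with \eqref{tanaka2}. Both stochastic integrals have bounded integrands, so
\[
\E[L_t(Z)\mid\cF_0]=P_tf(Z_0)-f(Z_0)=\int_0^tp(r,Z_0,0)\,dr ,
\]
where we used $\partial_rP_rf=\frac12(P_rf)''=p(r,\cdot,0)$. This holds for every $t$, and \eqref{mean} follows by the monotone class theorem.
\end{proof}

\begin{proposition}\label{markov}
Let $X$ be a solution, $T$ a stopping time, $t>0$, and $f$ a bounded Borel function. Almost surely on $\{T<\infty\}$,
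\[
\E[f(X_{T+t})\mid\cF_T]=\int_\R p^\beta(T,T+t;X_T,y)\,f(y)\,dy .
\]
\end{proposition}

\begin{proof}
We may assume that $T$ is bounded (consider $T\wedge n$) and that $f$ is bounded and Lipschitz (by the monotone class theorem). The process $Z=X_{T+\cdot}$ is admissible for the filtration $(\cF_{T+r})$ and the Brownian motion $W_{T+\cdot}-W_T$, with $dK_r=\beta(T+r)\,dL_r(Z)$. Condition \eqref{ito} on $\cF_T$ and use \eqref{mean}:
\[
\E[f(X_{T+t})\mid\cF_T]=P_tf(X_T)+\int_0^t\beta(T+r)\,(P_{t-r}f)'(0)\,p(r,X_T,0)\,dr .
\]
Since $(P_vf)'(0)=\int\sgn(y)h(v,y)f(y)\,dy$, Fubini's theorem and \eqref{density} give the result.
\end{proof}

\section{Pathwise uniqueness}\label{sec:unique}

\begin{proposition}\label{unique}
Two solutions $X,Y$ of \eqref{ISBM} with the same filtration, the same $W$ and the same $x$ are indistinguishable.
\end{proposition}

\begin{proof}
Put $D=X-Y$, $U=X\vee Y$ and $V=X\wedge Y$. The process $D$ has finite variation, so $L(D)=0$ and
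\begin{equation}\label{absD}
|D_t|=\int_0^t\beta(r)\sgn(D_r)\,\bigl(dL_r(X)-dL_r(Y)\bigr).
\end{equation}
Since $2U=X+Y+|D|$, it follows that
\[
dU=dW+\frac{1+\sgn(D)}2\,\beta\,dL(X)+\frac{1-\sgn(D)}2\,\beta\,dL(Y).
\]
The last two terms are carried by $\{Y\le X=0\}$ and $\{X\le Y=0\}$, where $U=0$. Thus $U$ is admissible, and in the same way so is $V$.

Let $S=|X|-|Y|$, so that $|S|\le|D|$ and $\sgn(D)S=|U|-|V|$. With $\varphi_n(z)=\tanh(nz)$, integration by parts gives
\[
\varphi_n(D_t)S_t=\int_0^t\varphi_n(D_r)\,dS_r+\int_0^tS_r\,\varphi_n'(D_r)\,dD_r .
\]
We have $\varphi_n(z)\to\sgn(z)$ and $z\varphi_n'(z)\to0$ for every $z$, and both sequences are bounded by $1$ in absolute value. By dominated convergence for stochastic and Stieltjes integrals,
\[
|U_t|-|V_t|=\int_0^t\sgn(D_r)\,dS_r .
\]
Apply \eqref{tanaka2} to $U,V,X,Y$ and equate the finite variation parts:
\begin{equation}\label{maxmin}
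dL(U)-dL(V)=\sgn(D)\,\bigl(dL(X)-dL(Y)\bigr).
\end{equation}
Hence \eqref{absD} reads
\[
|X_t-Y_t|=\int_0^t\beta(r)\,dL_r(U)-\int_0^t\beta(r)\,dL_r(V).
\]
By \eqref{mean}, both integrals have mean $\int_0^t\beta(r)p(r,x,0)\,dr$. So $X_t=Y_t$ almost surely for each $t$, and continuity finishes the proof.
\end{proof}

\begin{remark}
Identity \eqref{maxmin} takes the place of the formulas for the local time of a maximum proved in \cite{Weinryb,OR}.
\end{remark}

\section{Existence of a solution}\label{sec:exist}

\subsection{Part I: a weak solution}\label{sec:weak}

Let $B$ be a Brownian motion started at $x$. Put $R=|B|$, $L=L(B)$ and
\[
g_t=\sup\{r\le t:B_r=0\},
\]
with the conventions $\sup\emptyset=-\infty$ and $\beta(-\infty)=\sgn(x)$. Call the connected components of $\{t\ge0:B_t\neq0\}$ \emph{excursion intervals}. The function $t\mapsto g_t$ is constant on each of them. Given $B$, attach independent signs to these intervals, the one containing $t$ receiving a sign of mean $\beta(g_t)$. Let $X_t$ be $R_t$ times that sign, and let $X_t=0$ when $B_t=0$.

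For a measurable realisation, enumerate the positive rationals as $(q_n)$, and take independent uniform variables $(\eta_n)$ on $(-1,1)$, independent of $B$. If $q_n$ is the first rational of the list in the excursion interval containing $t$, the sign is $+1$ when $\eta_n<\beta(g_t)$ and $-1$ otherwise. The process $X$ is continuous, $|X|=R$ and $X_0=x$.

\begin{proposition}\label{weak}
In the filtration $(\cG_t)$ generated by $(B,X)$, the process
\[
W_t=X_t-x-\int_0^t\beta(r)\,dL_r
\]
is a Brownian motion, and $L(X)=L$. Thus $X$ solves \eqref{ISBM} with this $W$.
\end{proposition}

\begin{proof}
\emph{1st step: optional stopping.}
Given $B$, the law of $X_{[0,s]}$ is determined by $(R_r,g_r)_{r\le s}$. By Lemma \ref{filtration}, $B$ is a $(\cG_t)$-Brownian motion, so $R-L$ is a $(\cG_t)$-martingale. Let $0\le a\le t$ and $d_a=\inf\{r\ge a:B_r=0\}$. Then $R_{t\wedge d_a}=R_t\1_{\{g_t<a\}}$ and $L_{t\wedge d_a}=L_a$. Optional stopping gives
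\begin{equation}\label{old}
\E[R_t\1_{\{g_t<a\}}\mid\cG_a]=R_a .
\end{equation}
Subtracting this from $\E[R_t\mid\cG_a]=R_a+\E[L_t-L_a\mid\cG_a]$, we get
\begin{equation}\label{new}
\E[R_t\1_{\{g_t\ge a\}}\mid\cG_a]=\E[L_t-L_a\mid\cG_a].
\end{equation}

\emph{2nd step: $W$ is a martingale.}
Fix $s<t$ and an event $A\in\sigma((B,X)_{[0,s]})$. On $\{g_t<s\}$ we have $X_t=\sgn(X_s)R_t$, so \eqref{old} yields
\begin{equation}\label{part1}
\E[\1_AX_t\1_{\{g_t<s\}}]=\E[\1_AX_s].
\end{equation}
On $\{g_t\ge s\}$, either $R_t=0$ or the excursion interval containing $t$ does not meet $[0,s]$. On this event, given $B$, the variable $X_t$ is therefore independent of $X_{[0,s]}$ and has mean $\beta(g_t)R_t$. This gives the first equality in
\begin{equation}\label{part2}
\E[\1_AX_t\1_{\{g_t\ge s\}}]=\E[\1_A\beta(g_t)R_t\1_{\{g_t\ge s\}}]=\E\Bigl[\1_A\int_s^t\beta(r)\,dL_r\Bigr].
\end{equation}
For the second, consider the two finite measures on $[s,t]$
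\[
\Gamma\mapsto\E[\1_AR_t\1_{\{g_t\in\Gamma\}}],\qquad
\Gamma\mapsto\E\Bigl[\1_A\int_\Gamma dL_r\Bigr].
\]
By \eqref{new} they agree on every interval $[a,t]$ with $s\le a\le t$. They are thus equal, and give $\beta$ the same integral. Adding \eqref{part1} and \eqref{part2} shows that $W$ is a martingale.

\emph{3rd step: identification.}
We now know that $X$ is a continuous semimartingale with $\langle X\rangle=\langle W\rangle$. Since $X\,dL=0$, the process $X_t^2-\langle W\rangle_t=x^2+2\int_0^tX\,dW$ is a local martingale. So is $X_t^2-t=B_t^2-t$. Hence $\langle W\rangle_t=t$, and $W$ is a Brownian motion by L\'evy's theorem. Finally, $|X|=|B|$ and \eqref{occ} give $L(X)=L$.
\end{proof}

\subsection{Part II: the strong solution (proof of Theorem \ref{main})}

Because \eqref{ISBM} is not an It\^o equation, we write out the Yamada--Watanabe argument. Let $Q(w,\cdot)$ be a regular conditional law of $X$ given $W=w$ in Proposition \ref{weak}. Take a triple $(W,X,X')$ in which $W$ is a Brownian motion and, given $W$, the paths $X,X'$ are independent with law $Q(W,\cdot)$.

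By Lemma \ref{filtration}, the conditional law of $X_{[0,s]}$ given $W$ depends only on $W_{[0,s]}$. The same then holds for $(X,X')_{[0,s]}$. By the lemma again, $W$ is a Brownian motion in the filtration of the triple. If the local time is written as the limit \eqref{occ} with $d\langle X\rangle_r=dr$, then \eqref{ISBM} is a measurable relation between the paths $X$ and $W$. So $X$ and $X'$ are both solutions, and $X=X'$ by Proposition \ref{unique}.

It follows that $Q(w,\cdot)$ is a point mass $\delta_{F(w)}$ for almost every $w$, and that $F(W)_{[0,s]}$ is almost surely a function of $W_{[0,s]}$. For any Brownian motion $W$, the process $F(W)$ is therefore a strong solution. Proposition \ref{unique} gives its uniqueness, and Proposition \ref{markov} gives its strong Markov property with the kernels $p^\beta$.

It remains to check the Chapman--Kolmogorov equation at every $x$ and all $0\le s<t<v$. Let $X$ be the solution from $x$ with coefficient $\beta(s+\cdot)$, and let $f$ be bounded and Borel. Compute $\E f(X_{v-s})$ by Proposition \ref{markov}, once directly and once by conditioning at time $t-s$:
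\[
\int p^\beta(s,v;x,z)f(z)\,dz=\iint p^\beta(s,t;x,y)\,p^\beta(t,v;y,z)f(z)\,dz\,dy .
\]
This completes the proof of Theorem \ref{main}.\qed

\section{Proof of Corollary \ref{joint}}\label{sec:law}

Every solution has the law of $F(W)$, so we may use the one built in Section \ref{sec:weak}, with $x=0$. It has the same modulus, zeros and local time as $B$. The Brownian triple $(|B_t|,L_t,g_t)$ has the classical density $2h(s,\ell)h(t-s,y)$ on $y,\ell>0$, $0<s<t$; see \cite[Chap.~XII, Exercise 3.8]{RY}. Given $B$, the sign of $X_t$ equals $\pm1$ with probability $(1\pm\beta(g_t))/2$. The product of these two expressions is the stated density.\qed

\end{document}
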